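\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\title{A Siegel theorem for the higher derivatives of Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Siegel proved in 1929 that the non-zero zeros of $J_\nu$ and $J_\nu'$ are transcendental when $\nu$ is rational. In 1995, Lorch and Muldoon found that $J_0^{(4)}$ vanishes at $\pm\sqrt3$, and checked that no Bessel function of rational order has such an algebraic zero in its derivatives of order $5$ to $18$. We prove that, for all $n$ beyond an absolute constant and all rational $\nu$, every non-zero zero of $J_\nu^{(n)}$ is transcendental. For $J_0$ we treat every $n$: the numbers $\pm\sqrt3$ are the only non-zero algebraic zeros of its derivatives. As a consequence, two distinct derivatives of $J_0$ never share a non-zero zero.
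\end{abstract}

\maketitle

\section{Introduction}

By Lindemann's theorem of 1882, the sine function and its derivatives have no algebraic zero apart from the origin. In 1929, Siegel \cite{Siegel} turned to the Bessel functions $J_\nu$, which are solutions of
\begin{equation}\label{eq: Bessel}
x^2y''+xy'+(x^2-\nu^2)y=0.
\end{equation}

\begin{thmx}[Siegel]\label{thm: Siegel}
Let $\nu$ be rational and let $\alpha$ be a non-zero algebraic number. Then $J_\nu(\alpha)$ and $J_\nu'(\alpha)$ are linearly independent over $\Qbar$. If $\nu$ is an integer, they are algebraically independent.
\end{thmx}

When $2\nu$ is an odd integer, this reduces to Lindemann's theorem. Theorem~\ref{thm: Siegel} shows that the non-zero zeros of $J_\nu$ and $J_\nu'$ are transcendental. The same cannot be said of all derivatives, since
$$
x^4J_0^{(4)}(x)=(x^2-3)\big(x^2J_0(x)+2xJ_0'(x)\big).
$$
Lorch and Muldoon \cite{LM} studied this phenomenon in 1995 and obtained the following result, largely by computer algebra.

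\begin{thmx}[Lorch--Muldoon]\label{thm: LM}
Let $\nu$ be rational and $0\le n\le 18$. The non-zero zeros of $J_\nu^{(n)}$ are transcendental, except for the zeros $\pm\sqrt3$ of $J_0^{(4)}$ and of $J_{\pm1}^{(3)}$.
\end{thmx}

As $J_{\pm1}=\mp J_0'$, there is essentially one exception. Their work leaves open whether further ones occur for larger $n$. Any single derivative can now be examined with the algorithm of Adamczewski and Rivoal \cite{AR}, which rests on Beukers' lifting theorem \cite{Beukers}. It was made practical by Bostan, Rivoal and Salvy \cite{BRS}, who take $J_0^{(4)}$ as an example. Results for all $n$ are available on the reality and simplicity of the zeros when $\nu>n-1$ \cite{BKP}. On their transcendence, we know of no result that covers infinitely many $n$, even for $J_0$.
\medskip

We prove the following theorem, in which the bound does not depend on $\nu$.

\begin{thm}\label{thm: main}
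There is an effectively computable absolute constant $n_0$ such that, for every $n\ge n_0$ and every rational $\nu$, all non-zero zeros of $J_\nu^{(n)}$ are transcendental.
\end{thm}

For $J_0$, and hence for $J_{\pm1}$, we answer the question for all $n$.

\begin{thm}\label{thm: J0}
Let $n\ge0$ and let $\alpha$ be a non-zero algebraic number. Then $J_0^{(n)}(\alpha)=0$ if and only if $n=4$ and $\alpha=\pm\sqrt3$.
\end{thm}

The two theorems together give a finiteness statement for the whole family.

\begin{cor}\label{cor: finite}
There are only finitely many triples $(\nu,n,\alpha)$ with $\nu\in\Q$, $n\ge0$, $\alpha\in\Qbar\setminus\{0\}$ and $J_\nu^{(n)}(\alpha)=0$.
\end{cor}

We do not prove that the triples of Theorem~\ref{thm: LM} are the only ones. The cases $19\le n<n_0$ with $\nu\ne0,\pm1$ remain. They amount to a finite computation, but the value of $n_0$ given by our proof is far too large for it to be carried out, and we do not make $n_0$ explicit.

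Siegel used Theorem~\ref{thm: Siegel} to prove Bourget's hypothesis on the common zeros of Bessel functions (see \cite[\S15.28]{Watson}). We obtain an analogue for derivatives.

\begin{thm}\label{thm: Bourget}
Two distinct derivatives of $J_0$, including $J_0$ itself, have no common zero in $\C\setminus\{0\}$.
\end{thm}

This is a special case of Proposition~\ref{prop: common} in Section~\ref{sec: applications}.

\section{Algebraic zeros of the derivatives of Bessel functions}

\subsection{Exceptional points}

Write $f_n(z)=z(z-1)\cdots(z-n+1)$ and $\theta=x\frac{d}{dx}$, so that $x^ny^{(n)}=f_n(\theta)y$. Let $N$ and $X$ be indeterminates. The operator $g(z)\mapsto(z^2-N)g(z)+Xg(z+2)$ sends a monic polynomial of degree $j$ to a monic polynomial of degree $j+2$. Hence there are unique $G_n\in\Z[N,X][z]$ and $A_n,B_n\in\Z[N,X]$ such that
\begin{equation}\label{eq: division}
f_n(z)=(z^2-N)G_n(z)+XG_n(z+2)+A_n+B_nz.
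\end{equation}
This division remains unique after specializing $N$ and $X$ in any ring. The first remainders $(A_n,B_n)$, for $0\le n\le4$, are
\begin{equation}\label{eq: table}
\begin{gathered}
(1,0),\qquad(0,1),\qquad(N-X,-1),\qquad(X-3N,\,N-X+2),\\
\big((X-N)^2-3X+11N,\ 2X-6N-6\big).
\end{gathered}
\end{equation}
Give $z$ weight $1$, and $N$ and $X$ weight $2$. Comparing the terms of highest weight in \eqref{eq: division} shows that $A_n$ (for even $n$) or $B_n$ (for odd $n$) is, up to sign, monic in $X$.

\begin{lem}\label{lem: AB}
If $y$ is a solution of \eqref{eq: Bessel} near $\alpha\ne0$, then
$$
\alpha^ny^{(n)}(\alpha)=A_n(\nu^2,\alpha^2)\,y(\alpha)+B_n(\nu^2,\alpha^2)\,\alpha y'(\alpha).
$$
\end{lem}

\begin{proof}
Equation \eqref{eq: Bessel} reads $(\theta^2-\nu^2)y+x^2y=0$. Applying $g(\theta)$, for any $g\in\C[z]$, gives $(\theta^2-\nu^2)g(\theta)y+x^2g(\theta+2)y=0$. Take for $g$ the specialization of $G_n$ at $(\nu^2,\alpha^2)$, evaluate at $x=\alpha$, and use \eqref{eq: division}.
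\end{proof}

\begin{defn}
A non-zero complex number $\alpha$ is \emph{exceptional for} $(\nu,n)$ if $y^{(n)}(\alpha)=0$ for every solution $y$ of \eqref{eq: Bessel}.
\end{defn}

\begin{prop}\label{prop: lift}
Let $\nu\in\Q$, $\alpha\in\C\setminus\{0\}$ and $X=\alpha^2$. The following are equivalent:
\begin{enumerate}
\item $\alpha$ is algebraic and $J_\nu^{(n)}(\alpha)=0$;
\item $\alpha$ is exceptional for $(\nu,n)$;
\item $A_n(\nu^2,X)=B_n(\nu^2,X)=0$;
\item there is a monic polynomial $g\in\Z[\nu^2,X][z]$ of degree $n-2$ such that
\begin{equation}\label{eq: E}
(z^2-\nu^2)g(z)+Xg(z+2)=f_n(z).
\end{equation}
\end{enumerate}
If they hold, they also hold for every Galois conjugate of $\alpha$. If they hold and $\nu\in\Z$, then $X$ is a totally positive algebraic integer.
\end{prop}

\begin{proof}
By Lemma~\ref{lem: AB} and \eqref{eq: division}, conditions (2), (3) and (4) are equivalent. Theorem~\ref{thm: Siegel} and Lemma~\ref{lem: AB} show that (1) implies (3). Conversely, (3) makes $X$ a root of a monic polynomial over $\Z[\nu^2]$, and (1) follows. Condition (3) is Galois invariant.

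If $\nu\in\Z$, the product formula for $J_\nu$ exhibits it as a locally uniform limit of real polynomials with only real zeros \cite[\S\S15.25, 15.41]{Watson}. By the theorems of Rolle and Hurwitz, $J_\nu^{(n)}$ has only real zeros. So all conjugates of $\alpha$ are real.
\end{proof}

\subsection{The size of an exceptional point}

Proposition~\ref{prop: lift} lifts a numerical relation to the polynomial identity \eqref{eq: E}, and the rest of the proof takes place there. We shall see that this identity makes $\alpha^n$ comparable with $n!$ on average over all places. Since $n!$ has many prime factors of small multiplicity, the field $\Q(\alpha)$ must then be highly ramified, and its degree must be of order $n$. On the other hand, the conjugates of $\alpha$ are all exceptional, and there are only $O(n^{3/4})$ exceptional points.

We shall use some standard $p$-adic estimates. Legendre's formula gives, for $j\ge1$,
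\begin{equation}\label{eq: Legendre}
p^{-(j-1)/(p-1)}\le|j!|_p\le(j+1)\,p^{-j/(p-1)}.
\end{equation}
For $w\in\Z_p$ we have $|f_n(w)|_p\le|n!|_p$, and
\begin{equation}\label{eq: prog}
\big|2^{j-1}(j-1)!\big|_p\cdot\min_{0\le i<j}|w+2i|_p\ \le\ \Big|\prod_{i=0}^{j-1}(w+2i)\Big|_p\ \le\ |j!|_p,
\end{equation}
where the second inequality requires $p$ odd. For the first one, note that $|w+2i|_p\ge|2(i-i_0)|_p$ if the minimum is attained at $i_0$.

\section{Proof of Theorem \ref{thm: main}}

All implied constants in this section are absolute and effective, unless stated otherwise. Exceptional points depend only on $\nu^2$, so we assume $\nu\ge0$. The theorem follows from two opposite estimates.

\begin{prop}\label{prop: lower}
Let $n$ be sufficiently large, let $\nu\ge 0$ be rational and let $\alpha$ be exceptional for $(\nu,n)$. Then $\nu=O(n)$ and $[\Q(\alpha^2):\Q]\gg n$.
\end{prop}

\begin{prop}\label{prop: upper}
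Let $\nu\ge0$ be real and let $L$ be an integer with $1\le L\le n$. There are at most $6(n+\nu+1)/L+L^3$ exceptional points for $(\nu,n)$.
\end{prop}

\subsection{A lower bound for the degree}

Let $n\ge4$, and let $X$ and $g$ satisfy \eqref{eq: E}, with $X\ne0$. Let $b$ be the denominator of $\nu$, and set
$$
K=\Q(X),\qquad d=[K:\Q],\qquad\eta=\log b+\log^+(\nu/n).
$$
By a place $v$ over $p\le\infty$ we mean one of the $d$ embeddings of $K$ into $\C_p$, where $\C_\infty=\C$. We write $\sum_v$ for the sum over all places, divided by $d$. For $\beta\in K^\times$, we have $\sum_v\log|\beta|_v=0$, and the height of $\beta$ is
$$
h(\beta)=\sum_v\log^+|\beta|_v=\sum_v\log^+|1/\beta|_v.
$$
We drop the index $v$ when the place is fixed. We need three lemmas.

\begin{lem}\label{lem: growth}
Let $v$ be a place over $p$.
\begin{enumerate}
\item If $p=\infty$, set $R=\max\big(n,(n|X|)^{1/3}\big)$. Then $|g(j)|\le(5R)^n$ for the integers $0\le j\le n+1$, and
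$$
3\log(R/n)=\log^+(|X|/n^2)=2\log^+(\nu/n)+O(1).
$$
\item If $p<\infty$, set $R=\max(1,|X|^{1/3})$. Then $|g(z)|\le R^n$ for $z\in\Z_p$, and $R^3=\max(1,|\nu|)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $g=\sum_ja_jf_j$, with $a_{n-2}=1$ and $a_j=0$ outside $0\le j\le n-2$. We have
$$
z^2f_j=f_{j+2}+(2j+1)f_{j+1}+j^2f_j,\qquad f_j(z+2)=f_j+2jf_{j-1}+j(j-1)f_{j-2}.
$$
So \eqref{eq: E} gives, for $0\le j\le n-1$,
\begin{equation}\label{eq: rec}
a_{j-2}+(2j-1)a_{j-1}+(j^2+X-\nu^2)a_j+2(j+1)Xa_{j+1}+(j+1)(j+2)Xa_{j+2}=0.
\end{equation}

Let $p=\infty$. Apply \eqref{eq: rec} to an index $j$ that maximizes $|a_j|R^j$. Since $n\le R$ and $n|X|\le R^3$, we obtain $|X-\nu^2|\le7R^2$. Then \eqref{eq: rec} yields
$$
|a_{j-2}|\le2R|a_{j-1}|+8R^2|a_j|+2R^3|a_{j+1}|+R^4|a_{j+2}|,
$$
and a descending induction gives $|a_j|\le(5R)^{n-2-j}$. The bound for $g$ follows. With $Y=\max(n^2,|X|)$, we have $|X-\nu^2|\le7n^{2/3}Y^{2/3}$. Hence $\nu^2\le8Y$ and $Y\le\max(2\nu^2,14^3n^2)$, which proves (1).

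For $p<\infty$, the same argument gives $|X-\nu^2|\le R^2$ and $|a_j|\le R^{n-2-j}$. The first bound shows that $|\nu|^2=|X|$ if $|X|>1$, and that $|\nu|\le1$ otherwise.
\end{proof}

The next lemma is the main point. It says that $g$ is nearly as divisible as $f_n$, whatever the $p$-adic size of $X$.

\begin{lem}\label{lem: sup}
Let $v$ be a place over an odd prime $p\nmid b$, and set $\|g\|=\sup_{z\in\Z_p}|g(z)|$. Then $\|g\|\le48n^4|n!|$. If moreover $p>2n$, then $|X|=1$.
\end{lem}

\begin{proof}
By Newton interpolation, $\|g\|$ is the maximum of $|g|$ on any $n-1$ consecutive terms of a progression of difference $2$ in $\Z_p$. Set $\rho=|X|\,p^{2/(p-1)}$. We solve \eqref{eq: E} in both directions.

First take $z=\nu+2i$ with $i\ge0$. Then $z^2-\nu^2=2i(2\nu+2i)$, which vanishes for $i=0$. By induction, for $1\le m\le n-1$, the value $g(\nu+2m)$ is a sum of terms
$$
\pm\,\frac{f_n(\nu+2l)}{X^{j+1}}\prod_{i=l+1}^{l+j}2i(2\nu+2i),\qquad j,l\ge0,\quad j+l=m-1.
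$$
By \eqref{eq: Legendre} and \eqref{eq: prog}, such a term has absolute value at most $(j+1)^2p^{2/(p-1)}\rho^{-j-1}|n!|$. Hence
$$
\|g\|\le3n^2\max(1,\rho^{-n})\,|n!|.
$$
This proves the bound when $\rho^n\ge1/(16n^2)$.

Now assume $\rho^n<1/(16n^2)$. Choose $t$ with $p^{t-1}\le4n<p^t$. By avoiding $4n$ classes modulo $p^t$, we find $w\in\Z_p$ such that $|w+2i\pm\nu|\ge1/(4n)$ for $0\le i<2n$. Let $z=w+2l$ with $0\le l\le n-2$, and set $D_j=\prod_{i=0}^j\big((z+2i)^2-\nu^2\big)$. Iterating \eqref{eq: E} gives
$$
g(z)=\sum_{j=0}^{n-1}\frac{(-X)^jf_n(z+2j)}{D_j}+\frac{(-X)^ng(z+2n)}{D_{n-1}}.
$$
By \eqref{eq: Legendre} and \eqref{eq: prog}, we have $|D_j|\ge p^{-2j/(p-1)}/(16n^2)$ for $j<n$. Therefore
$$
\|g\|\le\max\big(16n^2|n!|,\ 16n^2\rho^n\|g\|\big),
$$
and so $\|g\|\le16n^2|n!|$.

Finally let $p>2n$. Lemma~\ref{lem: growth} gives $|X|\le1$. If $|X|<1$, then $z^2-\nu^2$ divides $f_n$ over the residue field. This is impossible, because the roots $0,\dots,n-1$ of $f_n$ are distinct modulo $p$, and no two distinct ones have sum $0$.
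\end{proof}

\begin{lem}\label{lem: eps}
Let $k=\lfloor n/2\rfloor$. There is $\varepsilon\in\{0,1\}$ such that $g(\varepsilon)$ and
$$
\Lambda=\prod_{i=0}^{k-1}\big(\nu^2-(\varepsilon+2i)^2\big)
$$
are both non-zero. Moreover, $\Lambda g(\varepsilon)=X^kg(\varepsilon+2k)$.
\end{lem}

\begin{proof}
For $0\le j\le n-1$, Equation \eqref{eq: E} reads $Xg(j+2)=(\nu^2-j^2)g(j)$. This proves the last assertion. It also shows that $g(0)$ and $g(1)$ do not both vanish, since $g$ would then have $n+2$ roots. This suffices if $\nu\notin\Z$.

If $\nu\in\Z$, choose $\varepsilon\not\equiv\nu\pmod2$, so that $\Lambda\ne0$, and suppose that $g(\varepsilon)=0$. For $0\le j\le n+1$, the value $g(j)$ is then zero if $j\equiv\varepsilon$. If $j\equiv\nu$, it is a non-negative multiple of $g(1-\varepsilon)\ne0$, because $X>0$ and the factor $\nu^2-j^2$ vanishes before it changes sign. Hence $\sum_j(-1)^j\binom{n+1}{j}g(j)\ne0$, which contradicts $\deg g\le n$.
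\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: lower}]
Consider the non-zero elements of $K$
$$
\beta=\frac{X^k}{n!},\qquad\gamma=\frac{g(\varepsilon)}{n!}=\beta\,\frac{g(\varepsilon+2k)}{\Lambda},
$$
and set $E_v=\log\max(|\gamma|_v,|\gamma/\beta|_v)$. The product formula for $\gamma$ gives $h(\beta)=\sum_vE_v$.

The factors $\nu\pm(\varepsilon+2i)$ of $\Lambda$ form two progressions of difference $2$. After multiplication by $b$, they are non-zero integers of size at most $H=b(\nu+n)$. Hence
$$
|\Lambda|_\infty\ge\frac{(k-1)!^2}{4^kb^2}\qquad\text{and}\qquad|\Lambda|_p\ge\frac{|2^{k-1}(k-1)!|_p^2}{H^2}\quad(p\nmid b),
$$
by \eqref{eq: prog} and the same argument at the archimedean place. We bound $E_v$ according to the prime $p$ below $v$.
\begin{itemize}
\item If $p=\infty$, Lemma~\ref{lem: growth} and Stirling's formula give
$$
E_v\le\tfrac23\,n\log^+(\nu/n)+2\log b+O(n).
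$$
\item If $p\mid b$, then $|X|=|\nu|^2>1$, so $|\beta|\ge1$. Lemma~\ref{lem: growth} gives
$$
E_v\le\tfrac23\,n\ord_p(b)\log p+n\,\frac{\log p}{p-1}.
$$
\item If $p=2$ and $b$ is odd, then $|g|\le1$ on $\Z_2$, so $E_v\le n\log4+2\log H$.
\item If $p\nmid b$ and $2<p\le2n$, then $E_v\le\log(48n^4)+2\log H$, by Lemma~\ref{lem: sup} and because $(k-1)!^2$ divides $n!$.
\item If $p\nmid b$ and $p>2n$, then $|\beta|=1$ and $|\gamma|\le1$, so $E_v\le0$.
\end{itemize}
Now $\log H\le\eta+\log(2n)$, there are $O(n/\log n)$ primes up to $2n$, and
$$
\sum_{p\mid b}\frac{\log p}{p-1}\le\frac{\log b}{10}+O(1).
$$
Since $\frac23+\frac1{10}<\frac45$, we obtain for $n$ large enough
\begin{equation}\label{eq: hup}
h(\beta)\le\tfrac45\,n\eta+O(n).
\end{equation}
On the other hand, we have $\log|\beta|_v\ge2k\ord_p(b)\log p$ at the places over $p\mid b$. At the archimedean places, Lemma~\ref{lem: growth} gives $\log^+|\beta|_v\ge2k\log^+(\nu/n)-O(n)$. Hence $h(\beta)\ge(n-1)\eta-O(n)$. Comparing with \eqref{eq: hup}, we find
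$$
\eta=O(1)\qquad\text{and}\qquad h(\beta)=O(n).
$$
In particular, $b=O(1)$ and $\nu=O(n)$.

Let $v$ be a place over a prime $p\nmid b$ with $6d\le p\le n$, and normalize the valuation by $\ord_vp=1$. The ramification index is at most $d$, so either $\ord_vX=0$ or $\ord_vX\ge1/d$. In the first case, $\ord_v\beta\le-\lfloor n/p\rfloor\le-n/(2p)$. In the second case,
$$
\ord_v\beta\ge\frac kd-\frac n{p-1}\ge\frac{2n}p-\frac{3n}{2p}=\frac n{2p}.
$$
Mertens' theorem now gives
$$
2h(\beta)=\sum_v\big|\log|\beta|_v\big|\ge\frac n2\sum_{\substack{6d\le p\le n\\p\nmid b}}\frac{\log p}p\ge\frac n2\Big(\log\frac nd-O(1)\Big).
$$
As $h(\beta)=O(n)$, it follows that $n/d=O(1)$.
\end{proof}

\subsection{An upper bound for the number of exceptional points}

We count common zeros with a Wronskian of monomials. This device is due to Corvaja and Zannier \cite{CZ}, who used it to bound greatest common divisors of $S$-units minus one in function fields.

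\begin{proof}[Proof of Proposition \ref{prop: upper}]
In this proof $\nu$, $n$ and $L$ are fixed, and the implied constants may depend on them. All functions are defined on the universal cover of $\C\setminus\{0\}$. Set $\cL=\theta^2+x^2-\nu^2$ and
$$
V_0=\{y^{(n)}:\cL y=0\}\ \subset\ V=\{y^{(n)}:\cL y\in\C+\C x\}.
$$
No non-zero polynomial $y$ satisfies $\cL y\in\C+\C x$, so $\dim V_0=2$ and $\dim V=4$. Let $I$ be the span of the products of $L$ elements of $V$, at least one of which lies in $V_0$.

Call a basis $u_1,\dots,u_4$ of $V$ \emph{adapted} if $u_1,u_2\in V_0$. For any adapted basis, $I$ is spanned by the monomials $u_1^{m_1}\cdots u_4^{m_4}$ of degree $L$ with $m_1+m_2\ge1$. Put $D_0=\binom{L+3}3$. The number of these monomials is
$$
D=D_0-(L+1)=\tfrac16L(L+1)(L+5),
$$
and the sums of their exponents are
\begin{equation}\label{eq: sums}
\sum m_1=\sum m_2=\frac{LD_0}4,\qquad\sum m_3=\sum m_4=\frac{LD_0}4-\frac{L(L+1)}2.
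\end{equation}

\emph{Behaviour at infinity.} Consider the integrals
$$
U_0(x)=\int_0^\infty e^{-x\sinh s}\cosh(\nu s)\,ds,\qquad U_1(x)=\int_0^\infty e^{-x\sinh s}\,\frac{\sinh(\nu s)}\nu\,ds,
$$
where $\sinh(\nu s)/\nu$ means $s$ if $\nu=0$. Since $\cL e^{-x\sinh s}=(\partial_s^2-\nu^2)e^{-x\sinh s}$, integration by parts gives $\cL U_0=x$ and $\cL U_1=1$. So the $n$-th derivatives of the two Hankel functions, of $U_0$ and of $U_1$ form an adapted basis. By Hankel's expansions \cite[\S7.2]{Watson} and Watson's lemma in the variable $\sinh s$, these four derivatives are asymptotic to non-zero multiples of
$$
x^{-1/2}e^{ix},\qquad x^{-1/2}e^{-ix},\qquad x^{-n-1},\qquad x^{-n-2}
$$
in the sector $|\arg x|\le3\pi/4$, and the expansions may be differentiated. A monomial is thus asymptotic to a non-zero multiple of
$$
e^{i(m_1-m_2)x}\,x^{-L/2-(n+1/2)(m_3+m_4)-m_4}.
$$
Since $m_4\le L\le n$, distinct monomials have distinct orders of growth on the ray $\arg x=\pi/4$. They are therefore linearly independent, and $\dim I=D$.

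Let $W\ne0$ be their Wronskian. Up to a non-zero constant, it is the Wronskian of any basis of $I$. The exponential factors cancel by \eqref{eq: sums}, so for $|\arg x|\le\pi/2$ we have
\begin{equation}\label{eq: Winf}
W(x)=O\big(|x|^{-nLD_0/2+nL(L+1)}\big)\qquad(x\to\infty).
\end{equation}

\emph{Behaviour at the origin.} Differentiating $n+2$ times shows that $V$ is the space of solutions of
$$
x^2u^{(4)}+(2n+5)xu'''+\big((n+2)^2+x^2-\nu^2\big)u''+2(n+2)xu'+(n+1)(n+2)u=0.
$$
The origin is a regular singularity, with exponents $0$, $1$, $-n+\nu$ and $-n-\nu$. A Frobenius basis, ordered by exponents, defines a flag in $V$. Choose an adapted basis that is also compatible with this flag. For some ordering $e_1,\dots,e_4$ of the exponents and every $\delta>0$, we then have $u_i^{(j)}=O(|x|^{e_i-j-\delta})$ in bounded sectors. Since $e_1+\dots+e_4\ge-2n$ and $e_3+e_4\le\nu+1$, the sums \eqref{eq: sums} give, for $|\arg x|\le\pi/2$,
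\begin{equation}\label{eq: W0}
W(x)=O\big(|x|^{-nLD_0/2-(\nu+1)L(L+1)/2-D^2/2}\big)\qquad(x\to0).
\end{equation}

\emph{Counting the zeros.} The substitution $x\mapsto e^{i\pi}x$ preserves $V$ and $V_0$, hence also $I$. So it multiplies $W$ by a constant. We can thus write $W=x^\lambda P(x)$, where $\lambda\in\C$ and $P$ is an even holomorphic function on $\C\setminus\{0\}$. By \eqref{eq: Winf} and \eqref{eq: W0}, the function $P$ is a Laurent polynomial. Counted with multiplicity, it has at most
$$
(n+\nu+1)L(L+1)+D^2/2
$$
zeros in $\C\setminus\{0\}$.

If $\alpha$ is exceptional, every element of $V_0$ vanishes at $\alpha$, and so does every element of $I$. Dividing $D$ functions by $x-\alpha$ divides their Wronskian by $(x-\alpha)^D$. Hence $P$ vanishes to order at least $D$ at $\alpha$. The number of exceptional points is therefore at most $6(n+\nu+1)/(L+5)+D/2$, and $D/2\le L^3$.
\end{proof}

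\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $n$ be large and suppose that $J_\nu^{(n)}$ has a non-zero algebraic zero $\alpha$. All its conjugates are exceptional, by Proposition~\ref{prop: lift}. By Proposition~\ref{prop: lower}, there are $\gg n$ of them, and $|\nu|=O(n)$. Proposition~\ref{prop: upper} with $L=\lfloor n^{1/4}\rfloor$ shows that there are $O(n^{3/4})$ of them. Hence $n$ is bounded by an effective absolute constant.
\end{proof}

\section{Proof of Theorem \ref{thm: J0}}

For $\nu=0$, Proposition~\ref{prop: upper} can be replaced by an exact statement. Its proof uses a monotone quadratic form, as is classical for equations of order three (see \cite{Hanan}).

\begin{lem}\label{lem: unique}
If $\alpha$ is exceptional for $(0,n)$, then $X=\alpha^2$ is a positive rational integer.
\end{lem}

\begin{proof}
By Proposition~\ref{prop: lift}, it suffices to show that there cannot be two exceptional points with $0<\alpha_1<\alpha_2$. Suppose there are. Choose a real solution $y\ne0$ of $xy''+y'+xy=0$ with $y^{(n+1)}(\alpha_2)=0$. The function $u=y^{(n)}$ satisfies
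$$
xu'''+(n+2)u''+xu'+(n+1)u=0.
$$
For $\Phi=x^{n+2}(u'^2-u^2-2uu'')$, this gives
$$
\Phi'=x^{n+1}\big((n+2)u'^2+nu^2\big).
$$
As $y$ is not a polynomial, $\Phi$ is strictly increasing on $(0,\infty)$. But $u(\alpha_1)=0$ gives $\Phi(\alpha_1)\ge0$, while $u(\alpha_2)=u'(\alpha_2)=0$ gives $\Phi(\alpha_2)=0$.
\end{proof}

We now use the primes that divide a block of consecutive integers, in the manner of Schur's irreducibility proofs for truncated exponential series. In the next two lemmas, $n\ge7$, $X$ is a positive integer, and $g\in\Z[z]$ satisfies \eqref{eq: E} with $\nu=0$. We also fix $r\in\{0,1,2,3\}$ and a prime $p\ge7$ dividing $n-r$.

\begin{lem}\label{lem: pdivX}
The prime $p$ divides $X$.
\end{lem}

\begin{proof}
Suppose not, and work in $\F_p[z]$. With $t=(n-r)/p$, we have $f_n=(z^p-z)^tf_r$. Write $g=(z^p-z)^j\tilde g$ with $j\le t$ maximal. Since $z^p-z$ is invariant under $z\mapsto z+2$, we get
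$$
z^2\tilde g(z)+X\tilde g(z+2)=(z^p-z)^{t-j}f_r(z).
$$
If $j<t$, evaluating at $z=0,2,4,\dots$ shows that $\tilde g$ vanishes on $\F_p$, which contradicts the choice of $j$. So $j=t$, and $A_r(0,X)=B_r(0,X)=0$ in $\F_p$. This contradicts \eqref{eq: table}.
\end{proof}

\begin{lem}\label{lem: local}
Let $q=p^a$ be the exact power of $p$ dividing $n-r$. There is an integer $\ell\ge2$ such that
$$
\ell\ge\frac{(q-3)(p-3)}{2(p-1)}\qquad\text{and}\qquad p^\ell\le\frac{8(n+1)}{15}.
$$
\end{lem}

\begin{proof}
Write $n=2s-\delta$ with $\delta\in\{0,1\}$. Evaluating \eqref{eq: E} at $z=0,2,\dots,2s-2$ gives $g(2s)=0$. Continuing with $z=2s,2s+2,\dots$, we obtain for every $m\ge0$
$$
\sum_{k=0}^m\frac{(-X)^kf_n(2s+2k)}{\prod_{i=1}^k(2s+2i)^2}=\frac{X(-X)^mg(2s+2m+2)}{\prod_{i=1}^m(2s+2i)^2}.
$$
Since $p\mid X$ and $p\ge7$, the right-hand side tends to $0$ in $\Q_p$, by \eqref{eq: Legendre} and \eqref{eq: prog}. After division by $f_n(2s)=(2s)!$, this gives in $\Q_p$
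$$
1+\sum_{k\ge1}\frac{(-X)^k}{(2k+\delta)!}\prod_{i=1}^k\frac{2s+2i-1}{2s+2i}=0.
$$
So the term of some index $k\ge1$ has valuation at most $0$. For this $k$, let $\ell$ be the maximum of $\ord_p(s+i)$ over $1\le i\le k$, and fix an index $i$ where it is attained. By \eqref{eq: Legendre} and \eqref{eq: prog}, the valuation of the term is at least $k-2k/(p-1)-\ell$. Hence
\begin{equation}\label{eq: ell}
\ell\ge\frac{p-3}{p-1}\,i\ge\frac23\,i.
\end{equation}

Set $c=\delta+r\le4$. Then $p^{\min(a,\ell)}$ divides $2(s+i)-(n-r)=2i+c$. If $\ell=1$, then $i=1$ and $2i+c\le6$. If $\ell\ge2$, then $2i+c\le3\ell+4$. In both cases $0<2i+c<p^\ell$. It follows that $\ell>a$ and that $q$ divides $2i+c$. As $q$ is odd, we get $i\ge(q-3)/2$, and the first inequality follows from \eqref{eq: ell}. Finally,
$$
p^\ell\le s+i\le s+\tfrac32\ell\le s+\tfrac1{16}p^\ell,
$$
which gives the second.
\end{proof}

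\begin{proof}[Proof of Theorem \ref{thm: J0}]
For $n\le4$, the result follows from Proposition~\ref{prop: lift} and \eqref{eq: table}. The polynomials
$$
B_5(0,X)=X^2-7X+24,\qquad B_6(0,X)=-3(X^2-11X+40)
$$
have no real root, which settles $n=5$ and $n=6$. Suppose that $n\ge7$ and that an exceptional point exists. By Lemma~\ref{lem: unique}, Lemma~\ref{lem: local} applies. Set $Z=8(n+1)/15$.

For each of the primes $2$, $3$ and $5$, discard one of the integers $n,\dots,n-3$ of largest valuation at this prime. At least one integer remains, and it is not divisible by $4$, $9$ or $5$. So it has a divisor $M\ge(n-3)/6$ that is the product of all its exact prime power factors $p^a$ with $p\ge7$. One of the four integers has a prime factor $p\ge7$: this is clear for $7\le n\le9$, and $M>1$ for $n\ge10$. Lemma~\ref{lem: local} then gives $Z\ge49$, so $n\ge91$ and
\begin{equation}\label{eq: ZM}
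\frac ZM\le\frac{16}5\cdot\frac{n+1}{n-3}<3.4.
\end{equation}

Write $M=M_1M_2$, where $M_1$ is the product of the primes that divide $M$ exactly once. For $t\ge7$, the interval $[7,t]$ contains at most $(t-4)/3$ integers prime to $6$, hence at most that many primes.

If $M_1>1$, let $P$ be its largest prime factor. For $q=P$, Lemma~\ref{lem: local} gives $\ell>(P-5)/2$, that is $\ell\ge(P-3)/2$. Hence $M_1\le P^{(P-4)/3}\le Z^{2/3}$, and the bound $M_1\le Z^{2/3}$ also holds if $M_1=1$. If $M_2=1$, we obtain $Z/M\ge49^{1/3}>3.6$, which contradicts \eqref{eq: ZM}.

Otherwise, let $Q\ge49$ be the largest prime power dividing $M_2$. All prime factors of $M_2$ are at most $\sqrt Q$, so $M_2\le Q^{(\sqrt Q-4)/3}$. Lemma~\ref{lem: local} gives $Z\ge7^{(Q-3)/3}$. Therefore
$$
\frac{\log M_2}{\log Z}\le\frac{\log Q}{(\sqrt Q+4)\log7}\le\frac2{11},
$$
because the middle expression decreases for $Q\ge49$. It follows that $Z/M\ge Z^{5/33}\ge7^{230/99}>49$, which again contradicts \eqref{eq: ZM}.
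\end{proof}

\section{Applications of Theorems \ref{thm: main} and \ref{thm: J0}}\label{sec: applications}

\subsection{Finiteness of the set of algebraic zeros}

\begin{proof}[Proof of Corollary \ref{cor: finite}]
By Theorem~\ref{thm: main} and Proposition~\ref{prop: lift}, it suffices to show that, for each $n$, the polynomials $A_n$ and $B_n$ have finitely many common zeros in $\C^2$. For $n\le4$, this follows from \eqref{eq: table}. For $n\ge5$, suppose that they have a non-constant common factor $F(N,X)$. Since one of them is monic in $X$ up to sign, $F(0,X)$ has a root $X_0\in\C$. We have $X_0\ne0$, because $z^2$ does not divide $f_n$. Then $\sqrt{X_0}$ is exceptional for $(0,n)$, which contradicts Theorem~\ref{thm: J0}.
\end{proof}

\subsection{Values at algebraic points}

For integer orders, our results concern all algebraic values and not only the value $0$.

\begin{prop}
Let $\alpha$ be a non-zero algebraic number. Then $J_0^{(n)}(\alpha)$ is transcendental unless $n=4$ and $\alpha=\pm\sqrt3$. If $n\ge n_0$, then $J_m^{(n)}(\alpha)$ is transcendental for every $m\in\Z$.
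\end{prop}

\begin{proof}
In each case $\alpha$ is not exceptional. By Lemma~\ref{lem: AB}, the value is then a non-trivial $\Qbar$-linear combination of two numbers that are algebraically independent, by Theorem~\ref{thm: Siegel}.
\end{proof}

\subsection{Common zeros of derivatives}

We end with a statement that involves no algebraic numbers.

\begin{prop}\label{prop: common}
Let $\nu$ be rational and let $n\ne k$ be non-negative integers. Assume that $\nu=0$ or that $n\ge n_0$. Then $J_\nu^{(n)}$ and $J_\nu^{(k)}$ have no common zero in $\C\setminus\{0\}$. In particular, the non-zero zeros of $J_\nu^{(n)}$ are simple.
\end{prop}

\begin{proof}
Set $\Delta(x)=(A_nB_k-A_kB_n)(\nu^2,x^2)\in\Q[x]$. Let $H_+$ and $H_-$ be the Hankel functions. Their asymptotic expansions give
$$
\frac{H_\pm^{(n)}(x)}{H_\pm^{(k)}(x)}=(\pm i)^{n-k}\Big(1\pm\frac{i(n-k)}{2x}+O(x^{-2})\Big)\qquad(x\to+\infty).
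$$
These two quotients are distinct, so $\Delta\ne0$ by Lemma~\ref{lem: AB}.

Let $\alpha\ne0$ be a common zero. Since $\big(J_\nu(\alpha),J_\nu'(\alpha)\big)\ne(0,0)$, Lemma~\ref{lem: AB} gives $\Delta(\alpha)=0$. So $\alpha$ is algebraic. This contradicts Theorem~\ref{thm: main} if $n\ge n_0$. If $\nu=0$, Theorem~\ref{thm: J0} gives $n=k=4$, which is excluded.
\end{proof}

\end{document}
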